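\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{denot}[thm]{Notation}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\Est}{\mathrm{E}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\one}{\mathbf{1}}

\title{Uniqueness of the infinite cluster at $\pu$\\
with a disconnected minimal spanning forest}
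\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a non-amenable group with $\pu<1$ and attach a one-holed torus to it along an element of infinite order, so that the group of the torus stays undistorted. We prove that the resulting group has Cayley graphs on which $\pu<1$ and Bernoulli bond percolation has exactly one infinite cluster at $\pu$. For some of these graphs the free minimal spanning forest has infinitely many trees. This disproves a conjecture of Benjamini and Schramm in the case $\pu<1$, where it had remained open.
\end{abstract}

\section{Introduction}

Let $X$ be a Cayley graph of an infinite, finitely generated group and let $p\in[0,1]$. In \emph{Bernoulli bond percolation} the edges of $X$ are independently \emph{open} with probability $p$ and \emph{closed} with probability $q=1-p$. We write $\Pr_p$ for the law of the set $\omega_p$ of open edges. Its components are the \emph{clusters}, and $u\leftrightarrow v$ means that $u$ and $v$ lie in the same cluster.

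\begin{df}
We say that \emph{uniqueness holds at $p$} if $\Pr_p$-a.s.\ there is exactly one infinite cluster. The \emph{uniqueness threshold} $\pu(X)$ is the infimum of such $p$.
\end{df}

We shall need two standard facts.

\begin{thm}\label{known}
On any Cayley graph:
\begin{enumerate}
\item[(a)] uniqueness holds at every $p>\pu$ \textup{\cite{HaP}};
\item[(b)] uniqueness holds at $p$ if and only if $\inf_{u,v}\Pr_p(u\leftrightarrow v)>0$ \textup{\cite{LS}}.
\end{enumerate}
\end{thm}

\begin{df}
The graph $X$, or its group, is \emph{non-amenable} if for some $\Phi>0$ at least $\Phi|U|$ edges leave each finite set $U$ of vertices.
\end{df}

Benjamini and Schramm \cite{BS96} conjectured that on such graphs $\pu$ lies strictly above the threshold $\pc$ for the existence of infinite clusters. A proof has recently been announced in \cite{OAI}. This leaves open what happens at $\pu$ itself, and the answer depends on the graph. There are infinitely many infinite clusters at $\pu$ on the product of a tree with $\Z$ \cite{Sch}, on other non-amenable products \cite{Per} and on Cayley graphs of Kazhdan groups \cite{LS}. Hutchcroft and Pan \cite{HP} added the non-amenable groups with an amenable $wq$-normal subgroup of exponential growth.

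Examples of the opposite behaviour are scarce. The account in \cite{HP} lists two kinds. Graphs with infinitely many ends have $\pu=1$, so uniqueness at $\pu$ is trivial for them. Planar non-amenable graphs with one end have uniqueness at $\pu<1$ by \cite{BS01}, where duality reduces the claim to the absence of infinite clusters at $\pc$ \cite{BLPS}. For general background we refer to \cite{LP}.

\subsection{Minimal spanning forests}

\begin{df}
Give the edges of $X$ independent labels, uniform in $[0,1]$, and remove each edge whose label is the largest on some cycle. What remains is the \emph{free minimal spanning forest} (FMSF) of $X$.
\end{df}

Lyons, Peres and Schramm \cite[Proposition 3.13]{LPS} proved that the FMSF has at least as many trees as there are infinite clusters at $\pu$. So a connected FMSF forces uniqueness at $\pu$. The converse would characterise the graphs with uniqueness at $\pu$.

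\begin{conj}[Benjamini and Schramm, see {\cite[Section 6]{LPS}}]\label{conj}
On a non-amenable Cayley graph, uniqueness holds at $\pu$ if and only if the FMSF is a.s.\ connected.
\end{conj}

This is true for planar graphs with one end \cite{BS01,LPS}. Hutchcroft and Pan \cite{HP} pointed out that it fails in the degenerate case $\pu=1$, for instance for $\mathrm{SL}_3(\Z)*\Z_2$, and they recorded the case $\pu<1$ as open. We settle that case in the negative. The main task is to prove uniqueness at $\pu$ on graphs that have no planar dual.

\subsection{The graph and the main theorem}

\begin{assm}\label{assm}
Let $A$ be a group with a finite symmetric generating set $S\not\ni1$, and let $c\in A$ have infinite order. Let $F$ be the free group on $x,y$, write $[x,y]=xyx^{-1}y^{-1}$, and put
$$G=A*_{c=[x,y]}F.$$
We assume that:
\begin{itemize}
\item $A$ is non-amenable;
\item $\pu(\Cay(A,S))<1$;
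\item $F$ is undistorted in $G$, i.e.\ the word metrics of $F$ and $G$ are bi-Lipschitz equivalent on $F$.
\end{itemize}
\end{assm}

\begin{df}
Let $A_k$ be the set of non-trivial elements of $A$ of $S$-length at most $k$, and let
$$X_k=\Cay\bigl(G,\,A_k\cup\{x^{\pm1},y^{\pm1}\}\bigr).$$
\end{df}

\begin{thm}\label{main}
Under Assumption \ref{assm}, for all sufficiently large $k$ we have $\frac23\le\pu(X_k)\le\frac34$, and uniqueness holds on $X_k$ at $\pu(X_k)$.
\end{thm}

\begin{cor}\label{counter}
The group
$$G_0=\langle x,y,x_1,y_1,x_2,y_2\mid [x,y]=[x_1,y_1]=[x_2,y_2]\rangle$$
has a Cayley graph on which $\pu<1$, uniqueness holds at $\pu$, and the FMSF a.s.\ has infinitely many trees. Hence Conjecture \ref{conj} is false for graphs with $\pu<1$.
\end{cor}

\begin{cor}\label{embed}
Every finitely generated group $H$ embeds in a group that has a Cayley graph with $\pu<1$ and uniqueness at $\pu$. The larger group can be taken finitely presented if $H$ is.
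\end{cor}

Parts of our argument resemble the method of Czajkowski \cite{Cz}. He studies percolation in hyperbolic space with a horoball removed. To restore the lost symmetry he takes the supremum of a crossing probability over all isometric positions of the graph. He then proves an inequality involving this supremum alone, and carries it to all scales by the dilations of the half-space model.

We study the probability that a half-disc in $\HH$, with the horoballs at its two ends removed, is \emph{not} crossed. Its supremum $g_p$ is introduced in Sections \ref{secdef} and \ref{secdecay}. The key result is Theorem \ref{decay}, by which $g_p$ vanishes at $\pu$. The main theorem and its corollaries are deduced in Section \ref{secmain}. The proof of Theorem \ref{decay} is postponed to Section \ref{secproof}, which ends with a comparison with \cite{Cz}.

\subsection{Remarks on the assumption}

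The third condition holds whenever there is a homomorphism $A\to F$ sending $c$ to $[x,y]$. Indeed, $F$ is then a retract of $G$, and homomorphisms are Lipschitz maps.

\begin{exmp}\label{exsurf}
Let $A=\langle x_1,y_1,x_2,y_2\mid[x_1,y_1]=[x_2,y_2]\rangle$ be the surface group of genus two, and let $c=[x_1,y_1]$. Then $G=G_0$. The group $A$ is non-amenable, and its standard Cayley graph has $\pu<1$ by \cite{BS01}. The homomorphism is $x_i\mapsto x$, $y_i\mapsto y$.
\end{exmp}

\begin{exmp}\label{exprod}
Let $H$ be finitely generated, let $A=H\times\Z\times F$, and let $c$ be the commutator $[x,y]$ in the last factor. A Cartesian product of two infinite Cayley graphs has $\pu<1$ by \cite{HPS}. The homomorphism is the projection onto the last factor.
\end{exmp}

\begin{rem}
Since $\pu(X_k)<1$, the group $G$ has one end. The counterexample of \cite{HP} for $\pu=1$ relies on a group that is not treeable. In contrast, $G_0$ is one of the branched surface groups shown to be treeable in \cite{GabME}. So Conjecture \ref{conj} cannot be repaired by assuming treeability. Neither fact is used below.
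\end{rem}

\section{Definitions: percolation on a half-disc}\label{secdef}

From now on $X=X_k$ and $\pu=\pu(X)$. We write $\Delta$ for the degree of $X$.

\begin{df}
The edges of $X$ labelled by $A_k$ are \emph{$A$-edges}, and the others are \emph{sides}. A coset $hA$ is a \emph{cusp} and a coset $hF$ is a \emph{page}. The \emph{cusps of a page} $P$ are those that meet $P$. Each of them meets $P$ in a coset of $\langle c\rangle$.
\end{df}

Every vertex lies in one cusp and in one page, and is incident to four sides. Every $A$-edge lies within a cusp. Every side lies within a page and joins two different cusps, which we call its \emph{ends}.

Remove from $X$ the sides of a page $P$. By the normal form theorem for amalgamated products, each remaining component is a union of cusps and contains exactly one cusp of $P$.

\begin{df}
The component containing the cusp $\alpha$ of $P$ is the \emph{$P$-branch at $\alpha$}. For a vertex $v$ of this branch we put $\pi_P(v)=\alpha$. We abbreviate $\pi_F$ to $\pi$.
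\end{df}

We draw the pages in $\HH$. Let $F$ act on $\HH$ as the fundamental group of a hyperbolic torus with one puncture, $[x,y]$ being parabolic. This torus is glued from one ideal quadrilateral, whose lifts tessellate $\HH$. The ideal vertices of the tessellation correspond to the cusps of $F$, and its geodesics correspond to the sides of $F$. Thus the cusps take the place of horoballs. Other pages are drawn by translation.

\begin{df}
The quadrilaterals are called \emph{cells}. For $h\in F$, the cell $f_h$ is the one bounded by the four sides on the path
$$h,\ hx,\ hxy,\ hxyx^{-1},\ hc.$$
A \emph{polygon} is a finite non-empty set of cells of one page that is connected in the dual graph of the tessellation. Its \emph{corners} are the ideal vertices of its cells.
\end{df}

The group $F$ acts simply transitively on its cells, and the dual graph is a $4$-regular tree. The boundary sides of a polygon form a cycle through all its corners.

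\begin{df}
A \emph{half-disc} $D$ is one of the two half-planes bounded by a side of a page $P$. (In the upper half-plane model, an isometry takes it to the region under the unit semicircle.) We denote this side by $s(D)$, and its ends are the \emph{ends of $D$}.

Let $X_D$ be the subgraph of $X$ formed by the sides of $P$ in $D$ other than $s(D)$, together with the $P$-branches at the cusps of $P$ in the open boundary arc of $D$. We call $D$ \emph{blocked} if no open path in $X_D$ joins its two ends.
\end{df}

The graph $X_D$ contains no $A$-edge of either end of $D$. Any other cusp is contained in $X_D$ or disjoint from it.

\section{Decay of the blocking probability}\label{secdecay}

\begin{df}
Put
$$g_p=\sup_D\Pr_p(D\text{ is blocked}),$$
where $D$ runs over all half-discs in all pages.
\end{df}

\begin{thm}[decay of $g_p$]\label{decay}
For every sufficiently large $k$ there is $L<\infty$ such that
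$$g_p\le L\,(\pu-p)^{4/13}\qquad\text{for }\tfrac23\le p\le\pu.$$
\end{thm}

In the rest of this section we compare $g_p$ with connection probabilities in $X$. The first lemma uses the fact that every half-disc contains scaled copies of all the others.

\begin{lem}\label{scaling}
Let $0<p<1$.
\begin{enumerate}
\item[(a)] Every half-disc is blocked with probability at least $q^2g_p$.
\item[(b)] With probability at least $q^9g_p^3$, the cell $f_1$ has three corners no two of which are joined by an open path.
\item[(c)] If $p<\frac23$, then $g_p>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a half-disc in a page $P$, and let $f$ be the cell in $D$ adjacent to $s(D)$. The other three sides of $f$ bound half-discs inside $D$, the \emph{children} of $D$. Let $D'$ be one of them. The map $\pi_P$ changes only along sides of $P$, and these do not cross in $\HH$. Hence a path in $X_D$ joining the ends of $D$ either uses $s(D')$ or contains a path in $X_{D'}$ joining the ends of $D'$. So $D$ is blocked whenever $s(D')$ is closed and $D'$ is blocked. These two events are independent.

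The group $G$ has four orbits on half-discs, one for each side through which one can leave a cell. The children of $D$ represent three of them, and its grandchildren represent all four. This proves (a).

For (b), take three sides of $f_1$ and the half-discs they bound away from $f_1$. By (a) and independence, with probability at least $(q^3g_p)^3$ these sides are closed and these half-discs are blocked. The three sides divide the corners of $f_1$ into three arcs. By the observation above, no open path then joins corners in different arcs.

If $3q>1$, then with positive probability there is a sequence $D=D_0,D_1,\dots$ in which each $D_n$, $n\ge1$, is a child of $D_{n-1}$ and $s(D_n)$ is closed. An open path in $X_D$ joining the ends of $D$ would then use a side of $P$ in $D_n$ for every $n$. This is impossible for a finite path, and (c) follows.
\end{proof}

Next we show that for large $k$ almost all the vertices of a cusp are connected to each other.

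\begin{denot}
Put $\eta=e^{-k^2}$.
\end{denot}

\begin{lem}\label{cores}
Let $k$ be sufficiently large and $p\ge\frac23$. Then a.s.\ the open $A$-edges in each cusp have exactly one infinite component. For every finite set $W\subseteq G$, the probability that $W$ is disjoint from all these infinite components is at most $\eta^{|W|}$.
\end{lem}

\begin{proof}
Different cusps are independent, so it suffices to consider the cusp $A$. Put $d=|S|$ and $M=|A_{k-1}|-1$. For each edge $\{a,b\}$ of $\Cay(A,S)$, fix one endpoint $a$ and consider the $M$ two-step paths $a,z,b$ in $X$ with $z\in aA_{k-1}\setminus\{b\}$. Each $A$-edge lies on at most $2d$ of all these paths.

Attach to each $A$-edge $2d$ independent coins with success probability $1-q^{1/(2d)}$, and declare the edge open if one of them succeeds. Assign to each path one coin from each of its two edges, using no coin twice. Let $\xi$ be the set of edges $\{a,b\}$ of $\Cay(A,S)$ such that both coins succeed on at least one of the $M$ paths. Then $\xi$ is Bernoulli percolation on $\Cay(A,S)$, and an edge is missing from it with probability
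$$\zeta\le\Bigl(1-\bigl(1-3^{-1/(2d)}\bigr)^2\Bigr)^M .$$
Vertices connected in $\xi$ are connected by open $A$-edges.

For large $k$ we have $1-\zeta>\pu(\Cay(A,S))$. By Theorem \ref{known}, connection probabilities in $\xi$ are bounded below. The same then holds for the open $A$-edges, and Theorem \ref{known}(b) gives the first claim.

If $W\ne\emptyset$ avoids the infinite component, then the union $U$ of the $\xi$-clusters meeting $W$ is finite. There are at most $2^{dn}$ possibilities for $U$ with $|U|=n$, since $U$ is found from $W$ by asking at most $dn$ times whether a neighbour belongs to it. At least $\Phi n$ edges leave $U$, where $\Phi$ is the constant of non-amenability of $\Cay(A,S)$, and none of them is in $\xi$. So the probability in question is at most $\sum_{n\ge|W|}(2^d\zeta^\Phi)^n$. A non-amenable group has exponential growth, so $M$ grows exponentially in $k$. Hence the sum is at most $\eta^{|W|}$ for large $k$.
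\end{proof}

\begin{df}
The infinite component in Lemma \ref{cores} is the \emph{core} of its cusp. A vertex is \emph{good} if it lies in a core, and \emph{bad} otherwise. A side is \emph{cut} if the cores of its two ends lie in different clusters of $X$.
\end{df}

A cycle of sides of a tessellation cannot contain exactly one cut side. We use this repeatedly.

\begin{lem}\label{location}
Let $k$ be sufficiently large. If $p\ge\frac23$ and a.s.\ no side is cut, then uniqueness holds at $p$. Moreover, $\frac23\le\pu\le\frac34$.
\end{lem}

\begin{proof}
If no side is cut, all the cores lie in one cluster. Then $\Pr_p(u\leftrightarrow v)\ge1-2\eta$ for all $u,v$, and Theorem \ref{known}(b) applies.

If uniqueness holds at $p$, then by ergodicity under its stabiliser every cusp a.s.\ meets the infinite cluster. For $p<\frac23$ this contradicts Lemma \ref{scaling}(b) and (c). So $\pu\ge\frac23$.

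Now let $p=\frac34$. A cell with a cut side has a second one, so every cut side starts an infinite ray of cut sides in the dual tree. A cut side is closed or has a bad endpoint. Badness is independent of the states of the sides, and each vertex is incident to four sides. Hence $n$ given sides are all cut with probability at most
$$\sum_{j=0}^n\binom nj q^{n-j}\,2^j\eta^{j/4}=\bigl(\tfrac14+2\eta^{1/4}\bigr)^n .$$
There are at most $2\cdot3^n$ rays of length $n$ from a given side, and $3(\frac14+2\eta^{1/4})<1$ for large $k$. So a.s.\ no side is cut.
\end{proof}

A side $s(D)$ can be cut although $D$ is not blocked, because an open crossing of $D$ may end at a bad vertex. The next lemma shows that this costs only a small loss in the exponent.

\begin{df}
Half-discs $D_1,\dots,D_r$ are \emph{separated} if the graphs $X_{D_i}$ are pairwise edge-disjoint and none of them contains an end of any $D_j$.
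\end{df}

For example, the half-discs bounded by distinct boundary sides of a polygon, on the outside, are separated.

\begin{lem}\label{compare}
Let $k$ be sufficiently large and $\frac23\le p\le\frac34$. If $1\le r\le4$ and $D_1,\dots,D_r$ are separated, then
$$\Pr_p\bigl(s(D_1),\dots,s(D_r)\text{ are all cut}\bigr)\le g_p^{\,0.96\,r}.$$
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of ends of the $D_i$, so that $|\mathcal A|\le8$. Given $I\subseteq\mathcal A$, call a vertex \emph{live} if it is good or lies in a cusp from $I$. Let $E_I$ be the event that, for every $i$, no open path in $X_{D_i}$ joins a live vertex of one end of $D_i$ to a live vertex of the other.

If all the $s(D_i)$ are cut, then $E_\emptyset$ occurs. The event $E_{\mathcal A}$ says that all the $D_i$ are blocked, so $\Pr_p(E_{\mathcal A})\le g_p^r$ by independence. Since $0.995^8>0.96$, it suffices to show that
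\begin{equation}\label{step}
\Pr_p(E_I)\le\Pr_p(E_{I\cup\{\alpha\}})^{0.995}\qquad\text{for }\alpha\in\mathcal A\setminus I .
\end{equation}

Condition on all the edges with no endpoint in $\alpha$. This determines the live vertices outside $\alpha$. If $\alpha$ is not an end of $D_i$, then $X_{D_i}$ is disjoint from $\alpha$, so the requirement for $D_i$ is determined too. If one of these requirements fails, both events in \eqref{step} fail. Suppose that none fails.

For each $D_i$ with ends $\alpha$ and $\beta$, take the vertices that can be reached from the live vertices of $\beta$ by open paths in $X_{D_i}$ avoiding $\alpha$. Collect the edges of $X_{D_i}$ from these vertices to $\alpha$. Let $Q$ be the set of all the edges so collected. It is determined by the conditioning and consists of sides. Let $j_v\le4$ be the number of edges of $Q$ at $v\in\alpha$.

The event $E_{I\cup\{\alpha\}}$ occurs exactly when all of $Q$ is closed. The event $E_I$ implies that each $v\in\alpha$ is bad or has all its edges in $Q$ closed. Badness in $\alpha$ depends only on the $A$-edges of $\alpha$. Summing over the set of vertices required to be bad and using Lemma \ref{cores}, we bound the conditional probability of $E_I$ by
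$$\prod_{v:\,j_v\ge1}(q^{j_v}+\eta)\le\prod_{v:\,j_v\ge1}q^{0.995\,j_v}.$$
The inequality holds for large $k$ because $\frac14\le q\le\frac13$. For infinite $Q$ we pass to the limit along finite sets of vertices. The right-hand side is the conditional probability of $E_{I\cup\{\alpha\}}$ raised to the power $0.995$. Jensen's inequality gives \eqref{step}.
\end{proof}

\section{Uniqueness---proof of the main theorem}\label{secmain}

\begin{thm*}[Theorem \ref{main}, restated]
Under Assumption \ref{assm}, for all sufficiently large $k$ we have $\frac23\le\pu(X_k)\le\frac34$, and uniqueness holds on $X_k$ at $\pu(X_k)$.
\end{thm*}

\begin{proof}
The bounds are in Lemma \ref{location}. Theorem \ref{decay} gives $g_{\pu}=0$. By Lemma \ref{compare} with $r=1$, a.s.\ no side is cut at $\pu$. By Lemma \ref{location}, uniqueness holds at $\pu$.
\end{proof}

Corollary \ref{embed} follows at once from Example \ref{exprod}. For Corollary \ref{counter} we bound the degree of the FMSF from below by a spectral estimate. This idea is due to Thom \cite{Thom}.

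\begin{proof}[Proof of Corollary \ref{counter}]
Take $A$ and $c$ as in Example \ref{exsurf}. By Theorem \ref{main}, it remains to show that the FMSF of $X_k$ has infinitely many trees for large $k$.

Let $\Lambda$ be the norm of the adjacency operator of $X_k$ on $\ell^2(G_0)$. The group $A$ is hyperbolic, so it has the rapid decay property \cite{dlH}: for some constant $\kappa$, convolution by a function $\psi$ supported on $A_k$ has norm at most $\kappa k^\kappa\|\psi\|_2$. Thus $\Lambda\le\kappa k^\kappa\Delta^{1/2}+4$. As $\Delta$ grows exponentially in $k$, we get $\Delta/\Lambda\to\infty$.

Put $t=1/(2\Lambda)$. An edge with label below $t$ belongs to the FMSF unless it lies on a cycle whose labels are all below $t$. There are at most $\Lambda^j$ closed walks of length $j$ from a vertex. So the expected degree in the FMSF is at least
$$t\Delta-\sum_{j\ge3}(t\Lambda)^j=\frac{\Delta}{2\Lambda}-\frac14 ,$$
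which exceeds $12$ for large $k$.

By a theorem of Gaboriau \cite{GabCost}, a treeing of the orbit relation of a free probability-preserving action attains the cost of that relation. The cost is at most the number of generators of the group. If the FMSF were connected, it would be such a treeing for the action of $G_0$ on the labels. Its expected degree would then be at most $2\cdot6=12$. So, by ergodicity, it is a.s.\ disconnected.

The wired minimal spanning forest has expected degree $2$ \cite[Theorem 1.1]{LPS}, so it differs from the FMSF. On a Cayley graph where the two forests differ, the FMSF has either one tree or infinitely many \cite{Tim}.
\end{proof}

\section{Proof of the decay}\label{secproof}

\begin{thm*}[Theorem \ref{decay}, restated]
For every sufficiently large $k$ there is $L<\infty$ such that $g_p\le L(\pu-p)^{4/13}$ for $\frac23\le p\le\pu$.
\end{thm*}

Fix $p\in[\frac23,\pu]$, so that $\frac14\le q\le\frac13$. The constants $\kappa_1,\kappa_2$ and those in $O(\cdot)$ depend only on $A$, $S$ and $c$. How large $k$ has to be does not depend on $p$.

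We look for non-constant functions on the cusps of $F$ that agree on any two cusps whose cores are connected. We find them by counting unknowns and linear conditions. The count gains where three blocked half-discs meet, and it can lose only where four cut sides bound separated half-discs. So the gain wins, and the surplus pays for the conditions added when $p$ is raised slightly.

We begin by dividing the page $F$ into finite pieces in which the count can be made.

\begin{df}
A \emph{hole} is a component of the subgraph of $X$ induced by the bad vertices. If a hole $K$ meets a page $P$, its \emph{hull in $P$} is the smallest connected set of cells containing both cells at every side of $P$ incident to $K$.

\emph{Blocks} are the classes of the equivalence relation on the cells of $F$ generated by lying in a common hull in $F$. A cell that lies in no hull is a block by itself. A \emph{hole of the block} $B$ is a hole that meets $F$ and whose hull in $F$ lies in $B$. Let $B_1$ be the block of $f_1$, and let $N$ be the total number of vertices in the holes of $B_1$.
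\end{df}

\begin{lem}\label{blocks}
For large $k$, a.s.\ all holes and blocks are finite and $N<\infty$. There is $\kappa_1$ such that
$$|B_1|\le1+\kappa_1kN,\qquad\Pr_p(N=n)\le e^{\kappa_1kn}\eta^n\quad(n\ge1).$$
Moreover, for each hole of $B_1$, the sides of its hull in any page lie within distance $\kappa_1kN$ of the identity in $X_1$.
\end{lem}

\begin{proof}
At most $\Delta^{2n}=e^{O(kn)}$ connected sets of $n$ vertices of $X$ contain a given vertex. Each consists of bad vertices with probability at most $\eta^n=e^{-k^2n}$. So the holes are finite.

A hole $K$ is covered by a walk in $X$ with at most $2|K|$ steps, and hence by a walk in $X_1$ with at most $2k|K|$ steps. Let $P$ be a page meeting $K$. As $F$ is undistorted, we can join the consecutive visits of this walk to $P$ within $P$. This gives a walk in $P$ of length $O(k|K|)$ covering $K\cap P$. The cells at the sides incident to two neighbouring vertices of $P$ are at bounded distance in the dual tree. So the hull of $K$ in $P$ has $O(k|K|)$ cells and lies within $X_1$-distance $O(k|K|)$ of $K$.

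Consider now a finite family of holes, with $n\ge1$ vertices in total, whose hulls in $F$ have a connected union containing $f_1$. This union has $O(kn)$ cells. Adjacent cells $f_h,f_{h'}$ have $h$ and $h'$ at bounded distance. Therefore the holes, the sides of these cells and the identity lie in one connected subgraph of $X_1$ with $O(kn)$ vertices. There are $e^{O(kn)}$ such subgraphs, each with $e^{O(kn)}$ sets of vertices. By Lemma \ref{cores}, such a family exists with probability at most $e^{O(kn)}\eta^n$.

This bound is summable in $n$, so by the Borel--Cantelli lemma the sizes of such families are a.s.\ bounded. Hence $N<\infty$ and $B_1$ is finite. The remaining claims follow by taking the family of all holes of $B_1$.
\end{proof}

Thus every block is a polygon. Since $\eta=e^{-k^2}$, for large $k$ we also have
\begin{equation}\label{moments}
\Est_p|B_1|^{12}\le2,\qquad\Est_pN\le1 .
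\end{equation}

\begin{df}
A \emph{link} of a block $B$ is an open path with good endpoints $u,v$ such that $\pi(u)\ne\pi(v)$ and whose interior vertices form a non-empty subset of a hole of $B$. The link is \emph{false} if the cores of $\pi(u)$ and $\pi(v)$ lie in different clusters.

Let $m(B)$ be the number of cut boundary sides of $B$. We call $B$ \emph{exceptional} if it has a hole and either $m(B)\ge4$, or $m(B)\ge2$ and $B$ has a false link.
\end{df}

Every edge of a link is incident to its hole. The first and last sides of $F$ on the link have $\pi(u)$ and $\pi(v)$, respectively, among their ends. So $\pi(u)$ and $\pi(v)$ are corners of $B$.

\begin{lem}\label{loss}
For large $k$, $\ \Pr_p(B_1\text{ is exceptional})\le4^{-12}g_p^{7/2}$.
\end{lem}

\begin{proof}
We claim that if $B_1$ is exceptional, then there are four separated half-discs whose sides are cut and lie within $X_1$-distance $\kappa_1kN$ of the identity. If $m(B_1)\ge4$, we take the outer half-discs at four cut boundary sides of $B_1$.

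Otherwise, let $D_1,D_2$ be the outer half-discs at two cut boundary sides of $B_1$. Take a false link, with hole $K$ and endpoints $u,v$. Since $u\leftrightarrow v$, one of the endpoints, say $u$, is not in the cluster of the core of $\alpha=\pi(u)$. Let $\gamma$ be the part of the link from $u$ up to, but not including, its first side in $F$. It lies in the $F$-branch at $\alpha$ and stops at a vertex of $\alpha\cap F$.

The cores of the first and last cusps of $\gamma$ lie in different clusters. So $\gamma$ contains a cut side, which lies in a page $P\ne F$. Let $B'$ be the hull of $K$ in $P$. The cut side belongs to a cell of $B'$, so the cores of the corners of $B'$ do not all lie in one cluster. Hence $B'$ has two cut boundary sides. Let $D_3,D_4$ be the outer half-discs at them.

The page $F$ lies in a single $P$-branch, say the one at $\alpha'$. Follow $\gamma$ backwards from $F$. The first side of $P$ that we meet has $\alpha'$ as an end and is incident to $K$. So $\alpha'$ is a corner of $B'$, just as $\alpha$ is a corner of $B_1$.

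It follows that $X_{D_1}$ and $X_{D_2}$ consist of sides of $F$ and of $F$-branches other than the one at $\alpha$. Likewise, $X_{D_3}$ and $X_{D_4}$ consist of sides of $P$ and of $P$-branches other than the one at $\alpha'$. Those $P$-branches are attached to $P$ and contain no side of $F$. So they lie, together with $P$ and its cusps, in the $F$-branch at $\alpha$. Hence $X_{D_1}$ and $X_{D_2}$ share no edge with $X_{D_3}$ or $X_{D_4}$, and contain no end of $D_3$ or $D_4$. Exchanging the roles of $(F,\alpha)$ and $(P,\alpha')$, we see that $X_{D_3}$ and $X_{D_4}$ contain no end of $D_1$ or $D_2$. So the four half-discs are separated. The distance bound comes from Lemma \ref{blocks}, and the claim is proved.

For $n\ge1$ there are at most $e^{\kappa_2kn}$ quadruples of half-discs with sides within distance $\kappa_1kn$ of the identity, where we may take $\kappa_2\ge\kappa_1$. By Lemmas \ref{compare} and \ref{blocks},
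\begin{align*}
\Pr_p(B_1\text{ is exceptional},\ N=n)
&\le e^{\kappa_2kn}\min\bigl(\eta^n,\ g_p^{3.84}\bigr)\\
&\le e^{\kappa_2kn}\,\eta^{n/16}\,g_p^{3.6}.
\end{align*}
The sum of $e^{\kappa_2kn-k^2n/16}$ over $n\ge1$ tends to $0$ as $k\to\infty$.
\end{proof}

We can now make the count.

\begin{df}
For a block $B$, consider the real functions $\varphi$ on its corners such that:
\begin{itemize}
\item $\varphi$ takes equal values at the ends of each uncut side of a cell of $B$;
\item $\varphi(\pi(u))=\varphi(\pi(v))$ for each link of $B$ with endpoints $u,v$.
\end{itemize}
Let $W_B$ be the space of these functions modulo constants, and put
$$\chi_p=\Est_p\left[\frac{\dim W_{B_1}-\frac12m(B_1)}{|B_1|}\right].$$
\end{df}

\begin{lem}\label{gain}
For large $k$, $\ \chi_p\ge4^{-12}g_p^{13/4}$.
\end{lem}

\begin{proof}
Let $E$ be the event that the cores of the corners of $f_1$ meet at least three different clusters. By Lemma \ref{scaling}(b), $\Pr_p(E)\ge4^{-9}g_p^3$. Write $B=B_1$ and $m=m(B)$. Recall that $m\ne1$, and note that $E$ implies $m\ge3$. We claim that
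\begin{equation}\label{pointwise}
\frac{\dim W_B-\frac m2}{|B|}\ \ge\ \frac{\one_E}{2|B|}-3\cdot\one_{\{B\text{ is exceptional}\}} .
\end{equation}
If $B$ is exceptional, this holds because $m\le4|B|$. If $m=0$, it holds because $E$ fails. Suppose that $B$ is not exceptional and $m\ge2$. The cut boundary sides divide the corners into $m$ arcs, and there are two cases.
\begin{itemize}
\item The block $B$ has no hole. Then it is a single cell without links, and $W_B$ contains every function that is constant on the arcs.
\item The block $B$ has a hole. Then $m\le3$ and no link of $B$ is false. Any two arcs are adjacent, so their cores lie in different clusters. Every function that depends only on the cluster of the core belongs to $W_B$.
\end{itemize}
In both cases $\dim W_B\ge m-1$. So $\dim W_B-\frac m2\ge\frac m2-1$, which is non-negative, and is at least $\frac12$ on $E$. This proves \eqref{pointwise}.

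By H\"older's inequality and \eqref{moments},
$$\Est_p\left[\frac{\one_E}{|B|}\right]\ge\Pr_p(E)^{13/12}\bigl(\Est_p|B|^{12}\bigr)^{-1/12}\ge\tfrac12\,4^{-10}g_p^{13/4}.$$
Taking expectations in \eqref{pointwise} and using Lemma \ref{loss}, we obtain
$$\chi_p\ge4^{-11}g_p^{13/4}-3\cdot4^{-12}g_p^{7/2}\ge4^{-12}g_p^{13/4}.\qedhere$$
\end{proof}

To turn a positive count into an actual function we use von Neumann dimension, which Gaboriau \cite{GabDir} applied to non-uniqueness in percolation. Let $F$ act freely on a countable set $J$ with finitely many orbits. Let $V$ be a closed subspace of $\ell^2(J)$ that depends equivariantly on an $F$-invariant random environment. Put
$$\dim_FV=\sum_j\Est\langle\Pi_V\delta_j,\delta_j\rangle,$$
where $\Pi_V$ is the orthogonal projection onto $V$ and $j$ runs over representatives of the orbits. For two such subspaces we have the standard inequality
\begin{equation}\label{dim}
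\dim_F(V\cap V'^{\perp})\ge\dim_FV-\dim_FV' .
\end{equation}
Indeed, $\Pi_{V'}$ is injective on the orthogonal complement of $V\cap V'^\perp$ in $V$. Polar decomposition gives an equivariant isometry of that complement into $V'$. Such isometries preserve $\dim_F$, since the expected diagonal sum is a trace (see \cite[Section 5]{AL}).

\begin{lem}\label{sprinkle}
For large $k$, $\ \chi_p\le16(8+\Delta)(\pu-p)$.
\end{lem}

\begin{proof}
Let $p'\in(\pu,1)$ and couple $\omega_p\subseteq\omega_{p'}$ by uniform labels. Cores, cut sides, holes, blocks and links all refer to $\omega_p$. Call a block $B$ \emph{touched} if $\omega_{p'}\setminus\omega_p$ contains a side of one of its cells or an edge incident to one of its holes. Given $\omega_p$, each closed edge lies in $\omega_{p'}$ with probability $(p'-p)/q\le4(p'-p)$. So by \eqref{moments},
\begin{equation}\label{touch}
\Pr(B_1\text{ is touched})\le4(p'-p)\,\Est_p\bigl[4|B_1|+\Delta N\bigr]\le4(8+\Delta)(p'-p).
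\end{equation}

Let $J$ be the set of pairs $(f,s)$, where $f$ is a cell of $F$ and $s$ is a side of $f$. Orient each side by its label $x$ or $y$. We identify $\varphi\in W_B$ with the vector whose coordinate $(f,s)$ is the increment of $\varphi$ along $s$ if $f\in B$, and is $0$ otherwise. Define three closed subspaces of $\ell^2(J)$:
\begin{itemize}
\item $V$ is the orthogonal sum of the spaces $W_B$ over all blocks;
\item $V_1$ is spanned by the mutually orthogonal vectors $\delta_{(f,s)}-\delta_{(f',s)}$, where $s$ is a cut side whose two cells $f,f'$ lie in different blocks;
\item $V_2$ is spanned by the vectors $\delta_{(f,s)}$ with $f$ in a touched block.
\end{itemize}
The group $F$ acts simply transitively on the cells. By the mass-transport principle \cite[Chapter 8]{LP}, a quantity attached equivariantly to the cells has the same expectation at $f_1$ as its average over $B_1$. Therefore
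$$\dim_FV=\Est_p\frac{\dim W_{B_1}}{|B_1|},\qquad
\dim_FV_1=\Est_p\frac{m(B_1)}{2|B_1|},\qquad
\dim_FV_2=4\Pr(B_1\text{ is touched}).$$
By \eqref{dim} and \eqref{touch}, the space $Z=V\cap V_1^\perp\cap V_2^\perp$ satisfies
$$\dim_FZ\ge\chi_p-16(8+\Delta)(p'-p).$$
It remains to show that $Z=\{0\}$ a.s., since the lemma then follows by letting $p'\downarrow\pu$.

Suppose that $0\ne z\in Z$. The two coordinates of $z$ at any side agree. For a side inside a block this holds because $z\in V$. For a cut side between two blocks it holds because $z\perp V_1$. For an uncut side both coordinates vanish.

So $z$ is a function on the sides of $F$, and its oriented sum around each cell is zero. The cells are glued along a tree, so $z$ is the increment of a non-constant function $\varphi$ on the cusps of $F$. The restriction of $\varphi$ to the corners of a block $B$ belongs to $W_B$, and it is constant if $B$ is touched.

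We claim that $\varphi(\pi(u))=\varphi(\pi(v))$ whenever good vertices $u,v$ are joined by a path in $\omega_{p'}$. By splitting the path, we may assume that it has no good interior vertex. We may also assume that $\pi(u)\ne\pi(v)$, so that it uses a side of $F$. There are two cases.
\begin{itemize}
\item The path is a single side. If this side is in $\omega_p$, it is uncut. If not, it belongs to a cell of a touched block. Either way $z$ vanishes on it.
\item The interior of the path lies in a hole of some block $B$. Then $\pi(u)$ and $\pi(v)$ are corners of $B$. If $B$ is touched, $\varphi$ is constant on its corners. If not, the path lies in $\omega_p$ and is a link of $B$, so the equality is one of the conditions defining $W_B$.
\end{itemize}

This proves the claim. Take two cusps of $F$ on which $\varphi$ differs. Their cores are infinite and, by the claim, lie in different clusters of $\omega_{p'}$. Since $p'>\pu$, this has probability zero by Theorem \ref{known}(a).
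\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Lemmas \ref{gain} and \ref{sprinkle} give
$$g_p^{13/4}\le4^{14}(8+\Delta)(\pu-p).\qedhere$$
\end{proof}

\begin{rem}
We summarise what is similar to \cite{Cz} and what is different.
\begin{enumerate}
\item The removal of horoballs, the supremum over all positions and its propagation by scaling have analogues in \cite{Cz}. The supremum matters because the half-discs in Lemma \ref{loss} occur in uncontrolled positions and in different pages, while those in Lemma \ref{gain} surround one cell. Only $g_p$ compares the two.
\item As in \cite{Cz}, an estimate that is uniform in the position is summed over all scales, and rapid decay outweighs the number of positions. Here this happens in Lemmas \ref{blocks} and \ref{loss}.
\item The inequality for the supremum in \cite{Cz} is Menshikov's inequality for pivotal edges \cite{Men}. It gives information strictly on one side of a threshold, and we do not use it. We need information at the threshold, and obtain it from the dimension count.
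\item If every vertex were good, the cut sides would come from Bernoulli percolation on the dual tree, and the theorem would reduce to the extinction of a critical branching process. This is the mechanism behind the planar result of \cite{BS01}. The holes destroy the duality, since they create crossings within a page and connections between pages. Controlling them is the reason why $k$ has to be large.
\end{enumerate}
\end{rem}

\end{document}
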